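\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\Mat}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
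\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fW}{\mathfrak W}
\newcommand{\e}{\mathbf e}
\newcommand{\sint}{\sigma_{\mathrm{int}}}
\newcommand{\sbd}{\sigma_{\mathrm b}}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title[Boundary value problems with shifts beyond amenability]{Homotopy Classification of Boundary Value Problems\\ with Shifts beyond Amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a countable group $\Gamma$ act partially on a compact manifold $Y$ with boundary. Let $\cA$ be the $C^*$-algebra generated by Boutet de Monvel's algebra and the shifts, and $\cA_0$ the subalgebra generated by functions and shifts. Ewert, Savin and Schrohe classified the Fredholm problems in $\cA$ up to stable homotopy for isometric, topologically free actions of amenable groups. For groups of polynomial growth they showed that the boundary term has index zero.

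We remove amenability, topological freeness and polynomial growth, and we weaken isometry to the existence of an invariant collar. We prove that
$$\Ell(\cA_0,\cA)\cong K_0(C_0(T^*Y^\circ)\rtimes_\hbar\Gamma)\oplus K_0(C(\partial Y)\rtimes_\kappa\Gamma)$$
and that the index vanishes on the second summand. The crossed products are completed in the semiclassical norm and in the Koopman norm.

With the full or the reduced norm the formula is false, already for a free group of rotations of a ball. For free subgroups of $SL_2(\Z)$ acting on $\T^2\times[0,1]$ it misses exactly a summand $\Z^3$. Without an invariant collar the classification can fail, both for $\Gamma=\Z$ and for topologically free actions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a discrete group $\Gamma$ acts on a manifold, one can combine pseudodifferential operators $D_g$ with the shifts $U_g$ into $\Gamma$-operators $\sum_g D_gU_g$. For a topologically free action of an amenable group their symbols form a crossed product, and an operator is Fredholm precisely when its symbol is invertible there. For a general action, invertibility in the full crossed product remains sufficient \cite{SSS}, but it need not be necessary; see \cite{BSS26} for non-free actions of finite groups.

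On a manifold with boundary the $D_g$ are taken from Boutet de Monvel's algebra. Without shifts, the stable homotopy classification is due to Boutet de Monvel \cite{BM71}, and its $C^*$-algebraic form to Melo, Nest, Schick and Schrohe \cite{MNS03,MSS06}. Isometric actions preserving the boundary are treated in \cite{SS16,BS20}. If the boundary is not invariant, one cuts the manifold along its images; Fredholm criteria in this situation are given in \cite{BNSS22}.

The closest earlier work is that of Ewert, Savin and Schrohe \cite{ESS26}. They equip the cut manifold $Y$ with a partial action. They consider the algebra $\cA$ generated on $L^2(Y)\oplus L^2(\partial Y)$ by Boutet de Monvel operators and shifts, and the subalgebra $\cA_0$ generated by functions and shifts. Their main result is
\begin{equation}\label{eq:ESS}
\Ell(\cA_0,\cA)\cong K_0(C_0(T^*Y^\circ)\rtimes\Gamma)\oplus K_0(C(\partial Y)\rtimes\Gamma)
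\end{equation}
for isometric, topologically free actions of amenable groups. If $\Gamma$ is finitely generated of polynomial growth, they also prove that the second summand has index zero. These hypotheses are restrictive. The stabilizer of a component of $Y$ is then an amenable subgroup of a compact Lie group, hence virtually abelian by the Tits alternative.

The purpose of this paper is to classify all Fredholm problems in $\cA$, with no condition on the group or on its fixed points. The Calkin algebra $\cA/\K$ is then only a quotient of a crossed product, and its norm is in general not known. The exactness properties of crossed products used in \cite{ESS26} are therefore not available, and we have to work with the operators themselves.

The paper is organized as follows. In Section~\ref{sec:actions} we state our only hypothesis, the existence of an invariant collar. It holds for every isometric partial action. We also define two completions $\rtimes_\hbar$ and $\rtimes_\kappa$, which are the usual crossed products in the setting of \cite{ESS26}. Section~\ref{sec:twist} contains a lemma on twisted tensor products, which takes the place of exactness. Section~\ref{sec:BdM} identifies the algebra of boundary symbols with an algebra of operators on a half-cylinder, and Section~\ref{sec:K} computes the $K$-groups of the interior and boundary parts. In Section~\ref{sec:homotopy} we obtain the main result, Theorem~\ref{thm:main}: for every countable group,
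\begin{equation}\label{eq:main}
\Ell(\cA_0,\cA)\cong K_0(C_0(T^*Y^\circ)\rtimes_\hbar\Gamma)\oplus K_0(C(\partial Y)\rtimes_\kappa\Gamma),
\end{equation}
and the second summand is generated by \emph{invertible} boundary value problems.

Section~\ref{sec:sharp} disproves the two natural strengthenings. First, \eqref{eq:ESS} itself does not extend to all groups. For a group of orthogonal matrices with algebraic entries acting on a ball, the reduced crossed products determine the index if and only if the group is amenable (Corollary~\ref{cor:ball}). For non-abelian free groups of finite rank of this kind, \eqref{eq:ESS} fails even as an isomorphism of abstract groups. In one non-amenable example we compute the missing summand (Theorem~\ref{thm:torus}). Second, \eqref{eq:main} does not extend to all smooth actions: neither amenability nor topological freeness alone can replace the collar (Theorem~\ref{thm:nocollar}). We do not determine $\Ell(\cA_0,\cA)$ for general actions without a collar.

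The use of mapping cones follows \cite{MSS06,Sav05,ESS26}, and our splitting is a deformation of the one in \cite{BM71,ESS26}. The semiclassical description of the index goes back to Connes and Higson \cite{CH90}; see \cite{ANS09} for boundary value problems. The projections used in Section~\ref{sec:sharp} are relatives of the ghost projections of \cite{HLS02,DN19}. That a spectral gap makes the Koopman completion exotic was observed in \cite{EPZ21}.

\section{Partial actions and completions of crossed products}\label{sec:actions}

Let $\Gamma$ be a countable group and $Y$ a compact smooth manifold of dimension at least two with boundary $X\neq\emptyset$. By a \emph{partial action} we mean a family of diffeomorphisms $\theta_g\colon Y_{g^{-1}}\to Y_g$ between unions of components of $Y$ such that $\theta_1=\id_Y$ and $\theta_{gg'}$ extends $\theta_g\theta_{g'}$. All $L^2$-spaces consist of half-densities. Thus $\theta_g$ induces partial isometries $U_g$ on $L^2(Y)$ and $V_g$ on $L^2(X)$. They satisfy $U_g^*=U_{g^{-1}}$ and $U_gU_{g'}=1_{Y_g}U_{gg'}$, and likewise for $V_g$.

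\begin{assumption}\label{ass:collar}
There is a collar $X\times[0,1)\subset Y$ such that $\theta_g(x',x_n)=(\theta_g(x'),x_n)$ for all $g\in\Gamma$ and $x'\in X\cap Y_{g^{-1}}$.
\end{assumption}

This assumption is in force everywhere except in Section~\ref{sec:nocollar}.

\begin{example}
An isometric partial action preserves the geodesic collar. In particular, all the cut manifolds of \cite[Section~4]{ESS26} satisfy the assumption. So does $Y=Z\times[0,1]$ for an arbitrary smooth action on a closed manifold $Z$.
\end{example}

After shrinking the collar, we fix a metric on $Y$ which is a product on the collar. It need not be invariant. The partial action extends smoothly to the double of $Y$.

We recall what we need from the semiclassical calculus, see \cite[Chapter~14]{Zwo12}. Let $O$ be an open subset of a closed Riemannian manifold $Z$, and let $\Lambda=(1+\Delta_Z)^{1/2}\geq1$. Let $\mathfrak A$ be the algebra of bounded families $(A_h)_{0<h\le1}$ of operators on $L^2(Z)$, modulo those which tend to zero in norm as $h\to0$. Write $\mathcal C(O)$ for the $C_0$-functions on the fibrewise radial compactification of $T^*O$. For smooth symbols $\|\Op_h(c)\|\to\sup|c|$, and quantization defines an injective $*$-homomorphism $\Op\colon\mathcal C(O)\to\mathfrak A$, natural under diffeomorphisms. It satisfies
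\begin{equation}\label{eq:Op}
\Op(\varphi)=\varphi,\qquad \Op\bigl(\sigma(a)f(|\xi|)\bigr)=a\,f(h\Lambda)
\end{equation}
for $\varphi\in C_0(O)$, $f\in C_0((0,\infty])$ and classical pseudodifferential operators $a$ of order zero with compact support in $O$.

\begin{definition}\label{def:completions}
The \emph{semiclassical crossed product} and the \emph{Koopman crossed product} are the $C^*$-algebras
\begin{align*}
\cT=C_0(T^*Y^\circ)\rtimes_\hbar\Gamma&=\overline{\operatorname{span}}\{\Op(c)U_g: c\in C_0(T^*Y^\circ),\ g\in\Gamma\}\subset\mathfrak A,\\
\cB=C(X)\rtimes_\kappa\Gamma&=\overline{\operatorname{span}}\{\varphi V_g:\varphi\in C(X),\ g\in\Gamma\}\subset\mathbb B(L^2(X)).
\end{align*}
\end{definition}

Thus the norm of $\cT$ is $\limsup_{h\to0}\|\sum_g\Op_h(c_g)U_g\|$. The bounded norm continuous families of compact operators whose class lies in $\cT$ form an extension of $\cT$ by the contractible algebra $C_0((0,1],\K)$. Evaluation at $h=1$ therefore defines a homomorphism
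$$\ind_\hbar\colon K_0(\cT)\to K_0(\K)=\Z .$$

\begin{remark}\label{rem:compare}
Both algebras are quotients of the full crossed products, and the quotient maps are injective on the coefficient algebras. Suppose that the action is topologically free. If $\Gamma$ is amenable, every such quotient map is an isomorphism \cite[Corollary~3.8]{Leb05}. Under the hypotheses of \cite{ESS26} we therefore recover the crossed products used there. For a global topologically free action of an arbitrary group, every such quotient maps canonically onto the reduced crossed product \cite[Theorem~1]{AS94}.
\end{remark}

\section{Twisted tensor products}\label{sec:twist}

Let $E\subset\mathbb B(H)$ and $F\subset\mathbb B(H')$ be nondegenerate $C^*$-algebras. Let $L$ and $M$ be self-adjoint operators such that $\Ad e^{irL}$ and $\delta_r=\Ad e^{irM}$ are pointwise norm continuous actions of $\R$ on $E$ and on $F$. For $w\in F$ put
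$$w[L]=e^{iL\otimes M}(1\otimes w)e^{-iL\otimes M}.$$
On an eigenspace of $L$ with eigenvalue $l$ this operator acts as $1\otimes\delta_l(w)$. We write $a$ for $a\otimes1$. Let $E\boxtimes F$ be the $C^*$-algebra generated by the products $a\,w[L]\,b$ with $a,b\in E$ and $w\in F$.

The next lemma is a form of Rieffel's theorem on the $K$-theory of deformations \cite{Rie93}. We give the proof, which follows the idea of \cite{Kas09}, because we need the statement for the operator norm.

\begin{lemma}\label{lem:twist}
One has $K_i(E\boxtimes F)\cong K_i(E\otimes_{\min}F)$ for $i=0,1$.
\end{lemma}

\begin{proof}
The group $\R^2$ acts continuously on both algebras by $\Ad(e^{irL}\otimes e^{ir'M})$. Let $p,q$ be the coordinate functions acting on $L^2(\R^2)$, and let $C=\{\phi(L+p,M+q):\phi\in C_0(\R^2)\}$. Write $\langle\,\cdot\,\rangle$ for the closed linear span. The regular representations identify the two crossed products with $\langle(E\boxtimes F)C\rangle$ and $R=\langle EFC\rangle$. Moreover, $\langle EC\rangle=\langle CE\rangle$ and $\langle FC\rangle=\langle CF\rangle$.

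Conjugation by $e^{ipM}$ fixes $E$ and $C$. It sends $w[L]$ to $\Omega w\Omega^*$, where $\Omega=e^{i(L+p)(M+q)}$. Since $\Omega C=\Omega^*C=C$, the self-adjoint set $\mathcal S=E\,\Omega F\Omega^*E$ satisfies
$$\langle\mathcal SC\rangle=\langle E\,\Omega FCE\rangle=\langle ECFE\rangle=R,\qquad \langle\mathcal SR\rangle=\langle\mathcal SCR\rangle=R .$$
Hence $\langle C^*(\mathcal S)C\rangle=R$, and the two crossed products are isomorphic. Now apply Connes' Thom isomorphism \cite{Con81} twice.
\end{proof}

\begin{lemma}\label{lem:slow}
Let $(w_k)$ be a bounded sequence in $F$ with $\sup_{|r|\le1}\|\delta_r(w_k)-w_k\|\to0$. Then the commutators of $w_k[L]$ with any $b\in E$ tend to zero in norm.
\end{lemma}

\begin{proof}
By approximation we may replace $b$ by $\int\phi(r)e^{irL}be^{-irL}\,dr$, where $\hat\phi$ is supported in some interval $(-d,d)$. Let $\Pi_m$ be the spectral projection of $L$ for $[md,(m+1)d)$. Then $\Pi_mb\Pi_{m'}=0$ for $|m-m'|>1$. Put $\omega_k=\sup_{|r|\le d}\|\delta_r(w_k)-w_k\|$, so that $\omega_k\to0$. The operator $\sum_m\Pi_m\otimes\delta_{md}(w_k)$ is within $\omega_k$ of $w_k[L]$, and its commutator with $b$ has norm at most $2\|b\|\omega_k$.
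\end{proof}

We shall apply these lemmas as follows. Let $Z$ be a closed Riemannian manifold with a partial action, and let $O\subset Z$ be open and invariant. Let $E(O)$ be the closed span of $\K(L^2(Z))$ and the operators $aU_g$, where $a$ is classical of order zero with compact support in $O$. This is a $C^*$-algebra.

\begin{lemma}\label{lem:flow}
For $L=\log\Lambda$, the automorphisms $\Ad e^{irL}$ form a continuous action on $E(O)$.
\end{lemma}

\begin{proof}
We have $\Lambda^{ir}aU_g\Lambda^{-ir}=\Lambda^{ir}a\Lambda_g^{-ir}U_g$, where $\Lambda_g$ belongs to the metric transported to $Z_g$. By \cite{See67}, $\Lambda^{ir}a\Lambda_g^{-ir}$ is classical of order zero. Its principal symbol has compact support over $O$, so $E(O)$ is invariant. For every metric the symbol of $\log\Lambda$ is $\log|\xi|$ up to a symbol of order zero. Hence the commutator of $L$ with $aU_g$ is bounded, which gives continuity.
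\end{proof}

\section{The $\Gamma$-Boutet de Monvel algebra}\label{sec:BdM}

\subsection{Boutet de Monvel's algebra and shifts}
For $f\in C(\R\cup\{\infty\})$ let $T_f$ be the compression of $f(D)$, $D=-i\partial_x$, to $L^2(\R_+)$. The operators $w=(T_f\oplus0)+k$ on $L^2(\R_+)\oplus\C$ with $k$ compact form a $C^*$-algebra $\fW$. We call $f$ the symbol of $w$. The ideal $\fW_0$ is defined by $f(\infty)=0$. On this space, on $L^2(Y)\oplus L^2(X)$ and on similar sums, $\e$ denotes the projection onto the first summand.

Let $\Psi\subset\mathbb B(L^2(Y)\oplus L^2(X))$ be the closure of the algebra of Boutet de Monvel operators of order and type zero. It is invariant under diffeomorphisms. We use the following facts on the interior symbol $\sint$ and the boundary symbol $\sbd$ from \cite{MNS03,MSS06}; they are also recalled in \cite{ESS26}.
\begin{enumerate}[label=(B\arabic*)]
\item $\ker\sint\cap\ker\sbd=\K$.
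\item\label{B2} $\Image\sbd=C(S^*X)\otimes\fW_0+C(X)\e$, and $\sint$ identifies $\ker\sbd/\K$ with $C_0(S^*Y^\circ)$.
\item\label{B3} $\Image\sint=C(S^*Y/{\sim})$, where $\sim$ identifies opposite conormal vectors over $X$, and $\sbd$ identifies $\ker\sint/\K$ with $C(S^*X)\otimes\K(L^2(\R_+)\oplus\C)$.
\item\label{B4} $K_0(\fW_0)=K_1(\fW_0)=0$.
\end{enumerate}

\begin{definition}
Let $\cA$ be the $C^*$-algebra generated by $\Psi$ and the operators $U_g\oplus V_g$. Let $\cA_0=\cA_0^Y\oplus\cB\subset\cA$, where $\cA_0^Y$ is the closed span of the $\varphi U_g$ with $\varphi\in C(Y)$.
\end{definition}

These are the algebras of \cite{ESS26}. Let $\cI$ be the closed span of $\K$ and the $aU_g\oplus0$, where $a$ is classical of order zero with compact support in $Y^\circ$. Let $\cI_0$ be the closed span of the $\varphi U_g\oplus0$ with $\varphi\in C_0(Y^\circ)$. These are ideals of $\cA$ and $\cA_0$, and $\ker\sbd\subset\cI$ by \ref{B2}.

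\subsection{A model on the half-cylinder}\label{sec:model}
Put $\Lambda=(1+\Delta_X)^{1/2}$, $L=\log\Lambda$ and $E=E(X)\supset\cB$. Let $\delta_r$ be conjugation by the dilation $u\mapsto e^{r/2}u(e^r\,\cdot)$, extended by the identity of $\C$. This is a continuous action on $\fW$, and $T_f[L]$ is the compression of $f(D_n/\Lambda)$ to $X\times\R_+$. On
$$\cH=L^2(X)\otimes(L^2(\R_+)\oplus\C)=L^2(X\times\R_+)\oplus L^2(X)$$
we consider the $C^*$-algebras
$$\cW_\K=\K(L^2(X))\otimes\fW_0\ \subset\ \cW=E\boxtimes\fW_0\ \subset\ \cM=\cW+\cB\e .$$
The first two are ideals of $\cM$, and $\cW_\K$ contains $\K(\cH)$.

A function $\varphi\in C([0,\infty])$ of $x_n$ acts by multiplication, and by the constant $\varphi(0)$ on $\C$ and on $L^2(\R_-)$. Other operators are extended by zero from $\R_+$ to $\R$ when necessary. Put $\varphi_\lambda=\varphi(\cdot/\lambda)$. Call a family of operators \emph{negligible} if its members are compact and tend to zero in norm as $\lambda\to\infty$. The following families are negligible:
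\begin{equation}\label{eq:negl}
[\varphi_\lambda,f_1(D)],\qquad[\varphi_\lambda,w],\qquad\text{and}\quad\varphi_\lambda(w-f(D))\ \text{ if }\varphi(0)=0 .
\end{equation}
Here $f_1\in C([-\infty,\infty])$, and $w\in\fW$ has symbol $f$. The first statement is standard. The other two follow from it, from the compactness of $1_{\R_+}(w-f(D))$, and from the strong convergence $\varphi_\lambda\to\varphi(0)$. Now $\delta_{\log\lambda}(\varphi_\lambda)=\varphi$, and the eigenvalues of $\Lambda$ tend to infinity. Summing over them, we see that $\varphi$ commutes with $\cM$ modulo compact operators.

Let $\tau_y$ be translation by $y$ to the right on $L^2(X\times\R)$. For $T\in\cM$ there is an operator $T^\infty$ on $L^2(X\times\R)$ such that $T\tau_y-\tau_yT^\infty\to0$ strongly as $y\to+\infty$. Indeed, this holds on generators, with
$$(a\,w[L]\,b)^\infty=a\,f(D_n/\Lambda)\,b,\qquad(b\e)^\infty=b,$$
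and it passes to products and norm limits. The map $T\mapsto T^\infty$ is a $*$-homomorphism. The operator $T^\infty$ is a Fourier multiplier in $x_n$, given by a uniformly continuous function $\xi\mapsto T^\infty(\xi)\in\mathbb B(L^2(X))$. By \eqref{eq:negl} it commutes with $C_0(\R)$ modulo compact operators, and
\begin{equation}\label{eq:away}
\varphi(T-T^\infty)\ \text{ is compact if }\varphi(0)=0 .
\end{equation}
To pass from generators to products in \eqref{eq:away}, write $\varphi$ as a product of two such functions. Finally, if $T\in\cW+b\e$, then $T^\infty(\xi)\to b$ strongly as $\xi\to\infty$. Hence $\cW\cap\cB\e=0$.

Fix $\chi\in C_c^\infty([0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[0,\frac34]$. We regard operators supported in the collar as operators on $L^2(Y)\oplus L^2(X)$. Let $\Psi_{\rm loc}$ be the set of operators $T$ on $\cH$ such that $[\varphi,T]$ is compact and $\varphi T\varphi\in\Psi$ for all $\varphi\in C_c^\infty([0,1))$. Define $\cA_{\rm loc}$ in the same way. Both are $C^*$-algebras. The map $T\mapsto\sbd(\chi T\chi)$ is a $*$-homomorphism on $\Psi_{\rm loc}$, and so is
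$$j\colon\cA_{\rm loc}\to\cA/\cI,\qquad j(T)=\chi T\chi+\cI .$$

\begin{lemma}\label{lem:quant}
Let $a$ be classical of order zero on $X$ and $w\in\fW_0$. Then $a\,w[L]\in\Psi_{\rm loc}$, with boundary symbol $\sigma(a)\otimes w$.
\end{lemma}

\begin{proof}
The elements $w$ for which this holds for all $a$ form a closed subalgebra, so it suffices to treat generators. Let $w\colon\C\to L^2(\R_+)$ be given by $e^{-x}$. Then $w[L]=e^{-x_n\Lambda}\Lambda^{1/2}$ is the Poisson operator of the Dirichlet problem for $\Lambda^2+D_n^2$, composed with $\Lambda^{1/2}$. Thus $a\,w[L]$ is a potential operator and $a\,w^*[L]$ is a trace operator, with the stated symbols.

It remains to treat $w=T_f$ with $f(\xi)=q(\xi(1+\xi^2)^{-1/2})$, where $q$ is a polynomial with $q(\pm1)=0$. These $f$ are dense in $C_0(\R)$. The operator
\begin{equation}\label{eq:poly}
f(D_n/\Lambda)=q\bigl(D_n(\Lambda^2+D_n^2)^{-1/2}\bigr)
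\end{equation}
is classical of order zero on $X\times\R$, and its principal symbol vanishes at $\xi'=0$. After cutting off in $x_n$ it is therefore, modulo compact operators, a norm limit of classical operators whose full symbols vanish in a conic neighbourhood of $\xi'=0$. The product of such an operator with $a$ is again of this kind \cite[Theorem~18.1.35]{Hor85}. In particular it has the transmission property. Compress to $x_n>0$ and pass to the limit.
\end{proof}

\begin{proposition}\label{prop:model}
The map $j$ induces an isomorphism $\cM/\cW_\K\cong\cA/\cI$.
\end{proposition}

\begin{proof}
1. By Assumption~\ref{ass:collar}, $U_g\oplus V_g=V_g\otimes1$ on the collar. The algebra $\cW$ is generated by the products $V_g\,a\,w_1[L]\,w_2[L]\,a'\,V_{g'}$ with pseudodifferential $a,a'$. So Lemma~\ref{lem:quant} gives $\cM\subset\cA_{\rm loc}$. As $1-\e\in\fW_0$, the algebra $j(\cM)$ contains the classes of the shifts. It contains the classes of the elements of $\Psi$ by Lemma~\ref{lem:quant} and \ref{B2}. Hence $j(\cM)=\cA/\cI$. Since $\chi\fW_0$ consists of compact operators, $j(\cW_\K)=0$.

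2. Let $T\in\cM$ with $\chi T\chi\in\cI$. By the definition of $\cI$,
\begin{equation}\label{eq:small}
\|\varphi T\|_{\rm ess}\to0\quad\text{if $0\le\varphi\le1$ and $\operatorname{supp}\varphi\subset[0,y]$ with $y\to0$.}
\end{equation}
For $y\in\R$ let $n(y)$ be the infimum of $\|\varphi T^\infty\|_{\rm ess}$ over all $\varphi\in C_c(\R)$ equal to one near $y$. This function is constant, since $T^\infty$ is translation invariant. By \eqref{eq:away} and \eqref{eq:small}, $n(y)\to0$ as $y\downarrow0$. Thus $n=0$.

In the Calkin algebra, $C_0(\R)$ and $t=T^\infty(T^\infty)^*$ generate a commutative $C^*$-algebra. A character that is nonzero on $C_0(\R)$ restricts to evaluation at some $y$, and it vanishes on $t$ because $n(y)=0$. Hence $\varphi T^\infty$ is compact for all $\varphi\in C_0(\R)$.

3. For $\varphi\in C_c^\infty(\R)$ with $\|\varphi\|_2=1$ put $J_\xi u=u\otimes e^{ix_n\xi}\varphi$. Then
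$$J_\xi^*T^\infty J_\xi=\frac1{2\pi}\int|\hat\varphi(\eta-\xi)|^2\,T^\infty(\eta)\,d\eta .$$
By Step 2 the left side is compact. It tends to zero in norm as $|\xi|\to\infty$, because $J^*_\xi\to0$ strongly. Let $|\hat\varphi|^2$ concentrate at $0$. Uniform continuity gives $T^\infty(\cdot)\in C_0(\R,\K)$. After subtracting an element of $\cW_\K$ from $T$ we may therefore assume $T^\infty=0$. Then \eqref{eq:away} shows that $T-\varphi T$ is compact whenever $\varphi(0)=1$. By \eqref{eq:small}, $T$ is compact, so $T\in\cW_\K$.
\end{proof}

\section{$K$-theory of the symbol algebra}\label{sec:K}

For a $*$-homomorphism $A\to B$ we write $K_i(A\to B)$ for the $K$-groups of its mapping cone.

\begin{proposition}\label{prop:boundary}
The projection $\cA_0/\cI_0\to\cB$ onto the boundary component induces isomorphisms $K_i(\cA_0/\cI_0\to\cA/\cI)\cong K_i(\cB)$.
\end{proposition}

\begin{proof}
The algebra $\fW_0$ is separable and of type I. By \ref{B4} and the K\"unneth theorem \cite[Theorem~23.1.3]{Bla98}, $E\otimes\fW_0$ and $\cW_\K$ have trivial $K$-theory. By Lemmas~\ref{lem:twist} and~\ref{lem:flow} the same holds for $\cW$, and hence for $\cW/\cW_\K$. We have $\cM=\cW+\cB\e$ and $\cW\cap\cB\e=0$. Proposition~\ref{prop:model} therefore shows that $b\mapsto j(b\e)$ is an injective map $\cB\to\cA/\cI$ inducing isomorphisms in $K$-theory.

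This map factors through the surjective homomorphism $\cB\to\cA_0^Y/\cI_0$, $b\mapsto\chi b\e$, which is thus an isomorphism. It follows that $K_i(\cA_0^Y/\cI_0\to\cA/\cI)=0$. The corresponding cone is an ideal in the cone of $\cA_0/\cI_0\to\cA/\cI$, with quotient $\cB$.
\end{proof}

\begin{proposition}\label{prop:interior}
There are isomorphisms $K_i(\cI_0\to\cI/\K)\cong K_i(\cT)$. For $i=0$ the Fredholm index corresponds to $\ind_\hbar$.
\end{proposition}

\begin{proof}
We use only that the partial action extends to a closed manifold $Z\supset Y$ of the same dimension. In this proof $\Lambda=(1+\Delta_Z)^{1/2}$ and $E=E(Y^\circ)$, so that $E/\K=\cI/\K$.

1. Let $F=C_0((0,\infty])$ act on $L^2(\R_+,dh/h)$, with the flow $\delta_rf=f(e^r\,\cdot)$. Then $N=E\boxtimes F$ is generated by the families $h\mapsto a\,f(h\Lambda)\,b$. Since $F$ is contractible, $K_*(N)=0$ by Lemma~\ref{lem:twist}.

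The elements of $N$ are norm continuous functions $(0,\infty]\to E$. They are constant modulo $\K$ and tend to zero strongly as $h\to0$. Taking for $a,b$ matrix units in an eigenbasis of $\Lambda$, we see that $N$ contains $C_0((0,\infty],\K)$. Conversely, an element of $N$ that tends to zero in norm as $h\to0$ has compact values. The image of $N$ in $\mathfrak A$ is therefore $\bar N=N/C_0((0,\infty],\K)$, and $K_*(\bar N)=0$.

Regard $\cI_0$ as an algebra of constant families and put $\bar\cT=\bar N+\cI_0\subset\mathfrak A$. Here $\bar N$ is an ideal, and strong limits show that $\bar N\cap\cI_0=0$. Thus $\cI_0\to\bar\cT$ induces isomorphisms in $K$-theory. The class modulo $\K$ defines a surjection $\pi\colon\bar\cT\to E/\K$.

2. We claim that $\ker\pi=\cT$. For $a$ pseudodifferential and $f\in F$, \eqref{eq:Op} and naturality give
\begin{equation}\label{eq:shiftOp}
aU_gf(h\Lambda)=\Op\bigl(1_{Y_g}\sigma(a)f(|\theta_g^*\xi|)\bigr)U_g\quad\text{in }\mathfrak A .
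\end{equation}
Also $k\,f(h\Lambda)=0$ in $\mathfrak A$ for compact $k$. Every $f\in F$ is a product of two elements of $F$, and the symbols in \eqref{eq:Op} span a dense subspace of $\mathcal C(Y^\circ)$. It follows that $\bar\cT$ is the closed span of the $\Op(c)U_g$ with $c\in\mathcal C(Y^\circ)$. On these elements $\pi$ is given by restricting $c$ to the sphere bundle at infinity. So $\cT\subset\ker\pi$.

Fix $f\in F$ with $f(\infty)=1$. Then $x\mapsto x\,f(h\Lambda)$ is a bounded linear map $E/\K\to\bar\cT$. By \eqref{eq:shiftOp}, $t-\pi(t)f(h\Lambda)\in\cT$ for $t=\Op(c)U_g$, and hence for all $t\in\bar\cT$. This proves the claim. By excision,
$$K_i(\cI_0\to E/\K)\cong K_i(\bar\cT\to E/\K)\cong K_i(\cT).$$

3. Replace $\bar\cT$ and $\cT$ by the algebras of their norm continuous representatives $(0,1]\to E$ that are constant modulo $\K$. This does not change the $K$-groups. Evaluation at $h=1$ maps these algebras to $E$ and $\K$, and it is the inclusion on $\cI_0$. The excision isomorphism $K_0(E\to E/\K)\cong K_0(\K)$ is the Fredholm index. The last assertion follows from the naturality of excision.
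\end{proof}

\section{Homotopy classification}\label{sec:homotopy}

\subsection{Ell-groups}
Following \cite{Sav05,ESS26}, an \emph{elliptic triple} $(D,P,Q)$ consists of projections $P,Q\in\Mat_n(\cA_0)$ and an operator $D=QDP\in\Mat_n(\cA)$ such that $D\colon\Image P\to\Image Q$ is Fredholm. We call it \emph{trivial} if $D\in\Mat_n(\cA_0)$ and $D\colon\Image P\to\Image Q$ is invertible. The group $\Ell(\cA_0,\cA)$ consists of the elliptic triples modulo norm continuous homotopies and addition of trivial triples.

\begin{remark}
In \cite{ESS26} invertibility of trivial triples is not required. It is automatic there, because $\cA_0\cap\K=0$. In general $\cA_0$ can contain a projection $p$ of rank one (Lemma~\ref{lem:torus}). The triple $(0,p,0)$ has index one and must not be counted as trivial.
\end{remark}

Elements and paths in $\cA/\K$ lift to $\cA$, and two lifts are linearly homotopic. The description of relative $K$-groups by triples therefore gives $\Ell(\cA_0,\cA)\cong K_0(\cA_0\to\cA/\K)$, as in \cite[Theorem~4]{Sav05}. The ideals $\cI_0$ and $\cI/\K$ yield a short exact sequence of mapping cones. By Propositions~\ref{prop:boundary} and~\ref{prop:interior}, its six-term sequence contains the exact sequence
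\begin{equation}\label{eq:six}
K_1(\cA_0\to\cA/\K)\xrightarrow{\pi_\partial}K_1(\cB)\to K_0(\cT)\xrightarrow{\ \iota\ }\Ell(\cA_0,\cA)\xrightarrow{\pi_\partial}K_0(\cB).
\end{equation}
Here $\pi_\partial[(D,P_Y\oplus P_X,Q_Y\oplus Q_X)]=[P_X]-[Q_X]$.

\subsection{Construction of a split}
The split in \cite{ESS26} uses a boundary value problem with $\Gamma$-invariant symbols, built from the invariant metric. We shall instead make this problem almost commute with $\cB$ in the operator norm. The tool is a family of automorphisms of $\fW$ that slows down the dilations.

\begin{lemma}\label{lem:gamma}
There are automorphisms $\gamma_\varepsilon$ of $\fW$, pointwise norm continuous in $\varepsilon>0$, with
$$\gamma_1=\id,\qquad\gamma_\varepsilon(\e)=\e,\qquad\delta_r\gamma_\varepsilon=\gamma_\varepsilon\delta_{\varepsilon r}.$$
If $w$ has symbol $f$, then $\gamma_\varepsilon(w)$ has symbol $f_\varepsilon(\xi)=f(\sgn(\xi)|\xi|^\varepsilon)$.
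\end{lemma}

\begin{proof}
We use the classical Mellin description of Wiener--Hopf operators, cf.\ \cite{Esk81}. For $u\in L^2(\R_+)$ let $R_\pm u(t)=e^{t/2}\mathcal Fu(\pm e^t)$, with the unitary Fourier transform $\mathcal F$. Then $T_f=\sum_\pm R_\pm^*f(\pm e^t)R_\pm$. The operators $R_\pm$ turn the dilation by $e^r$ into the translation by $r$. Hence they are multipliers with respect to the Mellin transform in $x$ and the Fourier transform in $t$.

The Fourier transform of $x_+^{-1/2-i\eta}$ is a nonzero multiple of $(i\xi)^{-1/2+i\eta}$. So the ratio of the two multipliers is $-ie^{-\pi\eta}$. Their squared moduli add up to one. Consequently
$$R_\pm=e^{\mp i\pi/4}c_\pm(D_t)R,\qquad c_\pm(\eta)=(1+e^{\pm2\pi\eta})^{-1/2},$$
with a unitary $R\colon L^2(\R_+)\to L^2(\R)$ that also turns dilations into translations. We identify the two spaces by $R$. Then $T_f=\sum_\pm c_\pm(D_t)f(\pm e^t)c_\pm(D_t)$.

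Let $\gamma_\varepsilon$ be conjugation by $u\mapsto\varepsilon^{1/2}u(\varepsilon t)$, extended by the identity of $\C$. The three identities are clear, and
$$\gamma_\varepsilon(T_f)=\sum_\pm c_\pm(D_t/\varepsilon)f(\pm e^{\varepsilon t})c_\pm(D_t/\varepsilon)$$
is norm continuous in $\varepsilon$. The factors commute modulo compact operators, and $c_+^2+c_-^2=1$. Thus, modulo compact operators,
$$\gamma_\varepsilon(T_f)-T_{f_\varepsilon}\equiv\bigl(c_+^2(D_t/\varepsilon)-c_+^2(D_t)\bigr)\bigl(f(e^{\varepsilon t})-f(-e^{\varepsilon t})\bigr).$$
Since $f$ is continuous at $0$ and at $\infty$, this is a product of $C_0$-functions of $D_t$ and of $t$, hence compact. So $\gamma_\varepsilon$ and its inverse $\gamma_{1/\varepsilon}$ preserve $\fW$.
\end{proof}

Let $\vartheta(\xi)=2\arctan\xi$ and $c=e^{-i\vartheta}=(1-i\xi)/(1+i\xi)$. The operator $T_c$ is an isometry whose cokernel is spanned by $e^{-x}$. Hence
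$$v=\begin{pmatrix}T_c&\sqrt2\,e^{-x}\\0&0\end{pmatrix}\in\fW\quad\text{satisfies}\quad v^*v=1,\quad vv^*=\e .$$
Choose a smooth real function $\psi(x_n)$ with $\psi=0$ for $x_n\le\frac13$ and $\psi=1$ for $x_n\ge\frac23$. For $0<\varepsilon\le1$ and $\tau\geq0$ define operators on $\cH$ by
$$S'=\exp\bigl(i\psi\,\vartheta_\varepsilon(e^{-\tau}D_n/\Lambda)\,\psi\bigr)\cdot(\delta_\tau\gamma_\varepsilon v)[L],\qquad S=\e+\chi(S'-\e)\chi .$$
Both depend norm continuously on $(\varepsilon,\tau)$.

\begin{lemma}\label{lem:S}
These operators have the following properties.
\begin{enumerate}
\item $S'^*S'=1$, $S'S'^*=\e$ and $S'\in\Psi_{\rm loc}$.
\item $S-S'$ is compact, and for fixed $\varepsilon$ it tends to zero in norm as $\tau\to\infty$.
\item For every $b\in\cB$, $\sup_\tau\|[b,S']\|\to0$ as $\varepsilon\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The exponential is a unitary commuting with $\e$, which gives the two identities. The second factor of $S'$ lies in $\Psi_{\rm loc}$ by Lemma~\ref{lem:quant}, since $\fW=\fW_0+\C\e$. The operator $\vartheta_\varepsilon(e^{-\tau}D_n/\Lambda)$ is a norm limit of operators \eqref{eq:poly} with arbitrary polynomials $q$. As $\psi$ vanishes near the boundary, the exponent lies in $\Psi_{\rm loc}$ as well.

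(ii) Restrict to the eigenspace of $\Lambda$ with eigenvalue $\lambda_j$, put $\lambda=e^\tau\lambda_j$, and undo the dilation by $\lambda$. Then $\chi$ becomes $\chi_\lambda$, and $S'$ becomes
$$S'_\lambda=\exp\bigl(i\psi_\lambda\vartheta_\varepsilon(D)\psi_\lambda\bigr)\gamma_\varepsilon(v).$$
We compute modulo negligible families, using \eqref{eq:negl} and $(1-\chi)\psi=1-\chi$:
$$S'_\lambda(1-\chi_\lambda)\equiv(1-\chi_\lambda)S'_\lambda\equiv(1-\chi_\lambda)e^{i\vartheta_\varepsilon(D)}e^{-i\vartheta_\varepsilon(D)}=(1-\chi_\lambda)\e .$$
So $(S'_\lambda-\e)-\chi_\lambda(S'_\lambda-\e)\chi_\lambda$ is negligible. Now sum over $j$.

(iii) We have $\|\delta_r(\delta_\tau\gamma_\varepsilon v)-\delta_\tau\gamma_\varepsilon v\|=\|\delta_{\varepsilon r}v-v\|$. The analogous identity holds for $\vartheta_\varepsilon(e^{-\tau}D)$ in the algebra of Fourier multipliers $C([-\infty,\infty])$. Apply Lemma~\ref{lem:slow} to both, and note that $b$ commutes with $\psi$.
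\end{proof}

Let $P\in\Mat_n(\cB)$ be a projection, acting on $\cH^n$ as $P\otimes1$. Put
$$S_P=\e+P\chi(S'-\e)\chi P .$$
The second term is supported in the collar. So $S_P$ is also an operator on $(L^2(Y)\oplus L^2(X))^n$, and it belongs to $\Mat_n(\cA)$. It satisfies $S_P=(1\oplus0)S_P(1\oplus P)$.

\begin{proposition}\label{prop:split}
For small $\varepsilon$ the operator
\begin{equation}\label{eq:SP}
S_P\colon L^2(Y)^n\oplus PL^2(X)^n\to L^2(Y)^n
\end{equation}
is Fredholm for all $\tau$, and invertible for large $\tau$. The formula $s[P]=[(S_P,1\oplus P,1\oplus0)]$ defines a homomorphism $s\colon K_0(\cB)\to\Ell(\cA_0,\cA)$ with $\pi_\partial s=\id$ and $\ind\circ s=0$. Moreover, the first map in \eqref{eq:six} is surjective.
\end{proposition}

\begin{proof}
Both on $Y$ and on the half-cylinder, $S_P$ is the direct sum of one and the same operator over the collar and the identity over the complement. We may therefore argue on the half-cylinder, where $S_P=(1-P)\e+PSP$.

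By Lemma~\ref{lem:S}(iii), $\|[P,S']\|<\frac14$ for all $\tau$ and all small $\varepsilon$. Then the products of $PS'P$ and $PS'^*P$, in the two orders, are within $\frac14$ of $P\e$ and of $P$. Thus $PS'P\colon P\cH^n\to P\e\cH^n$ is invertible, with an inverse of norm at most $\frac43$. The first assertion follows from Lemma~\ref{lem:S}(ii).

By norm continuity the class of the triple depends neither on $\tau$ nor on the small parameter $\varepsilon$. The same $\varepsilon$ can be used for all $P$ in a compact set, so the class is a homotopy invariant of $P$. It is additive, and it vanishes for $P=0$. Hence $s$ is a well-defined homomorphism. Clearly $\pi_\partial s=\id$, and invertibility gives $\ind\circ s=0$.

Finally, apply the construction to loops of projections. It shows that
$$K_0\bigl(C(S^1,\cA_0)\to C(S^1,\cA/\K)\bigr)\to K_0(C(S^1,\cB))$$
is surjective. This map is the direct sum of the maps $\pi_\partial$ in degrees $0$ and $1$.
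\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any countable group with a partial action on $Y$ that satisfies Assumption~\ref{ass:collar}, for instance any isometric partial action. Then
$$\iota+s\colon\ K_0(C_0(T^*Y^\circ)\rtimes_\hbar\Gamma)\oplus K_0(C(\partial Y)\rtimes_\kappa\Gamma)\longrightarrow\Ell(\cA_0,\cA)$$
is an isomorphism, and $\ind(\iota(x)+s(y))=\ind_\hbar(x)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:split} and the exactness of \eqref{eq:six}, $\iota$ is injective and $s$ splits $\pi_\partial$. The index formula follows from Propositions~\ref{prop:interior} and~\ref{prop:split}.
\end{proof}

\begin{remark}
Let the action be isometric, and use the invariant metric on $X$. Then $S$ commutes with $\cB$ modulo compact operators. So \eqref{eq:SP} is Fredholm for all parameters, and we may take $\varepsilon=1$, $\tau=0$. In this case $S$ has boundary symbol $v$ and interior symbol $((|\xi'|-i\xi_n)/(|\xi'|+i\xi_n))^{1-\psi^2}$. Up to the choice of cut-off functions and the normalization of the potential, these are the symbols used in \cite[Section~8.3]{ESS26}. Thus $s$ is the split constructed there. By Remark~\ref{rem:compare}, Theorem~\ref{thm:main} contains both the classification and the vanishing theorem of \cite{ESS26}.
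\end{remark}

\section{Sharpness of the classification}\label{sec:sharp}

In this section all actions are global. For an action that is topologically free on $Y$ and on $X$, let $\rho$ denote the maps of Remark~\ref{rem:compare} onto the reduced crossed products. By Theorem~\ref{thm:main} they induce
$$\rho_*\colon\Ell(\cA_0,\cA)\to K_0(C_0(T^*Y^\circ)\rtimes_r\Gamma)\oplus K_0(C(X)\rtimes_r\Gamma).$$
For free groups the map from the full to the reduced crossed product induces isomorphisms in $K$-theory \cite{Cun83}. It factors through $\rho$, so that $\rho$ is then split surjective on $K_0$ and $K_1$.

\subsection{Isometric actions}
Let $Y$ be connected and let $\Gamma$ be a countable subgroup of its compact isometry group. An isometry that fixes a nonempty open subset of $Y$ or of $X$ is the identity, so $\rho_*$ is defined. For a finite symmetric set $\Phi\subset\Gamma$, let $G$ be the closure of the group it generates, and put $m=|\Phi|^{-1}\sum_{g\in\Phi}g$. We say that $\Phi$ has a \emph{spectral gap} if $1$ is isolated in the spectrum of $m$ on $L^2(G)$.

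\begin{theorem}\label{thm:ghost}
Suppose that some $\Phi\subset\Gamma$ has a spectral gap and generates a non-amenable group. Then $\ker\rho_*$ contains a class of index one. If in addition $\Gamma$ is free of finite rank, then the two sides of \eqref{eq:ESS} are not isomorphic, for the full or for the reduced crossed products.
\end{theorem}

\begin{proof}
The representation $U$ of $G$ is contained in a multiple of $L^2(G)$. So $1$ is isolated in the spectrum of $U(m)$. By Kesten's criterion, $m$ has norm less than one in $C^*_r(\Gamma)$. Choose a continuous function $\phi$ with $\phi(1)=1$, supported sufficiently close to $1$. Then $p=\phi(U(m))$ is the projection onto the $G$-invariant vectors, while $\phi(m)=0$ in $C_r^*(\Gamma)$. Hence $\cT p\subset\ker\rho$.

A principal orbit in the interior of the collar has an invariant neighbourhood $G/G_0\times O$, where $O\subset\R^d$ is a ball with trivial action. Here $d\geq1$, because $x_n$ is constant on orbits. On this neighbourhood $p=p_0\otimes1$ with $p_0$ of rank one. Let $a\in C_c^\infty(T^*(G/G_0))$ be equal to one near the zero section. Then $\Op_h(a)p_0\to p_0$ in norm. Therefore
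$$b\mapsto\Op(a\otimes b)p=p_0\otimes\Op(b)$$
is a $*$-homomorphism $C_0(T^*O)\to\ker\rho\subset\cT$. It pulls $\ind_\hbar$ back to the usual index map $K^0(T^*O)\to\Z$, which is an isomorphism. This proves the first assertion.

If $\Gamma$ is free of finite rank, the target of $\rho_*$ is finitely generated by the Pimsner--Voiculescu sequence \cite{PV82}, and it is the same for the full crossed products. The map $\rho_*$ is split surjective and its kernel contains an element of infinite order. So $\Ell(\cA_0,\cA)$ has strictly larger rank.
\end{proof}

\begin{corollary}\label{cor:ball}
Let $\Gamma\subset O(n)$ be a group of matrices with algebraic entries, acting on the closed unit ball. Then the following are equivalent: $\rho_*$ is an isomorphism; the index vanishes on $\ker\rho_*$; $\Gamma$ is amenable.
\end{corollary}

\begin{proof}
If $\Gamma$ is amenable, $\rho_*$ is an isomorphism by Remark~\ref{rem:compare}. Suppose it is not. Then the identity component $G^0$ of its closure is not abelian. The commutator subgroup of $\Gamma\cap G^0$ is dense in the connected semisimple group $G=[G^0,G^0]$. It contains a finite symmetric set $\Phi$ generating a dense subgroup of $G$, and this subgroup is non-amenable by the Tits alternative.

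Since $G$ is the Zariski closure of a set of algebraic points, its Lie algebra has a basis in which all $\Ad g$, $g\in\Phi$, have algebraic entries. Such a set has a spectral gap; see \cite[Theorem~3.1]{BdS16} for simple $G$ and \cite[Theorem~1.4]{HdS21} for semisimple $G$. Now apply Theorem~\ref{thm:ghost}.
\end{proof}

In particular, \eqref{eq:ESS} fails for every non-abelian free subgroup of $SO(3,\mathbb Q)$ of finite rank acting on the three-dimensional ball. Algebraicity enters the corollary only through the spectral gap, which is not known for arbitrary dense subgroups.

\subsection{An explicit non-amenable example}
Let $\Gamma\subset SL_2(\Z)$ be free of finite rank at least two. It acts topologically freely on $\T=\R^2/\Z^2$. Put $\cB_\T=C(\T)\rtimes_\kappa\Gamma$, and let $p$ be the projection onto the constants. The next lemma rests on the well-known amenability of this action at infinity in frequency space, cf.\ \cite{Oza09}.

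\begin{lemma}\label{lem:torus}
The projection $p$ lies in the $C^*$-algebra generated by the shifts of any non-amenable subgroup of $\Gamma$. One has $\K\subset\cB_\T$ and $\cB_\T/\K=C(\T)\rtimes_r\Gamma$. For separable nuclear $A$, the map $a\mapsto p\otimes a$ and the quotient map induce an isomorphism, natural in $A$,
$$K_i(A)\oplus K_i\bigl((C(\T)\rtimes\Gamma)\otimes A\bigr)\cong K_i(\cB_\T\otimes A).$$
\end{lemma}

\begin{proof}
The circle of directions in $\R^2$ is a quotient of $SL_2(\R)$ by a closed solvable subgroup. The discrete subgroup $\Gamma$ therefore acts amenably on it, and hence on $S^*\T$ and on $T^*\T\setminus0$. For these spaces the full and reduced crossed products coincide \cite{AR00}. By \cite[Theorem~1]{AS94}, $E(\T)/\K=C(S^*\T)\rtimes_r\Gamma$. The image of $\cB_\T$ in this algebra is $C(\T)\rtimes_r\Gamma$.

Let $\Phi$ be a finite symmetric set generating a non-amenable subgroup. By the above and Kesten's criterion, $U(m)$ has essential norm less than one. So $1$ is an isolated eigenvalue. Its eigenspace consists of the constants, because nonzero points of $\Z^2$ have abelian stabilizers and thus infinite orbits. This proves the claim on $p$. The set $C(\T)pC(\T)$ spans a dense subspace of $\K$, so $\K\subset\cB_\T$.

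Finally, tensor the extension $\K\to\cB_\T\to C(\T)\rtimes_r\Gamma$ with $A$. By \cite{Cun83}, the map from the full crossed product splits its six-term sequence.
\end{proof}

\begin{theorem}\label{thm:torus}
For the action of $\Gamma$ on $Y=\T\times[0,1]$,
$$\Ell(\cA_0,\cA)\cong K_0(C_0(T^*Y^\circ)\rtimes\Gamma)\oplus K_0(C(\partial Y)\rtimes\Gamma)\oplus\Z^3 .$$
\end{theorem}

\begin{proof}
As $\cB=\cB_\T\oplus\cB_\T$, Lemma~\ref{lem:torus} gives $K_0(\cB)=K_0(C(\partial Y)\rtimes\Gamma)\oplus\Z^2$.

Let $\cT_\T=C_0(T^*\T)\rtimes_\hbar\Gamma$. The strong limit as $h\to0$ is a surjection $\ell\colon\cT_\T\to\cB_\T$, which restricts symbols to the zero section. Take $f\in C_0([0,\infty))$ with $f(0)=1$. The element $t-\ell(t)f(h\Lambda)$ lies in the image of $C_0(T^*\T\setminus0)\rtimes\Gamma$ for $t=\Op(c)U_g$, and hence for all $t$. So $\ker\ell$ is this image, which equals $C_0(T^*\T\setminus0)\rtimes_r\Gamma$ by amenability of the action. Free groups are exact. The snake lemma therefore identifies the kernel of $\cT_\T\to C_0(T^*\T)\rtimes_r\Gamma$ with that of $\cB_\T\to C(\T)\rtimes_r\Gamma$, that is, with $\K$.

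The product map $\cT_\T\otimes C_0(T^*(0,1))\to\cT$ is surjective. It annihilates no nonzero elementary tensor, so it is an isomorphism. Thus the kernel of $\rho$ on $\cT$ is $\K\otimes C_0(\R^2)$. Since $\rho$ is split surjective in $K$-theory, $K_0(\cT)=K_0(C_0(T^*Y^\circ)\rtimes\Gamma)\oplus\Z$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Actions without an invariant collar}\label{sec:nocollar}
We now drop Assumption~\ref{ass:collar}. Let $\alpha$ be a diffeomorphism of $[0,1]$ with $\alpha(t)>t$ for $0<t<1$, and let $\Z$ act on $Y_1=S^1\times[0,1]$ by $\id\times\alpha$. Let the group $\Gamma$ of the previous subsection act diagonally on $Y_2=\T\times Y_1$, through a surjection $\Gamma\to\Z$ on the second factor. The first group is amenable. The second action is topologically free on $Y_2$ and on $\partial Y_2$. Both actions extend to closed manifolds. So the maps $\iota$ and $\pi_\partial$ are still defined, and $\pi_\partial\iota=0$.

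\begin{theorem}\label{thm:nocollar}
For both actions $\ker\pi_\partial\neq\Image\iota$. For $Y_1$ the two sides of \eqref{eq:main} have different ranks.
\end{theorem}

\begin{proof}
1. Let $Y=Y_1$. Then $\cT=C_0(T^*Y^\circ)\rtimes\Z$ and $\cB=C(X)$. The generator is isotopic to the identity, so the Pimsner--Voiculescu sequence shows that $K_0(\cT)$ has rank two. So does $K_0(\cB)$. It suffices to prove that $\Ell(\cA_0,\cA)$ has rank at least five.

By \ref{B3}, $\cG=\ker\sint$ is the ideal of $\Psi$ generated by $1-\e$. The shift normalizes $\Psi$ and is the identity on $L^2(X)$. Hence $\cG$ is also an ideal of $\cA$. The action on $S^*Y/{\sim}$ is topologically free, so $\cA/\cG=C(S^*Y/{\sim})\rtimes\Z$. Likewise $\cA_0^Y=C(Y)\rtimes\Z$. The algebra $C(S^*X)$ is a full corner of $\cG/\K$. The ideals $\cB$ and $\cG/\K$ therefore give an exact sequence
\begin{equation}\label{eq:fold}
K^0(T^*X)\to\Ell(\cA_0,\cA)\to K_0\bigl(C_0(T^*Y/{\sim})\rtimes\Z\bigr)\to K^1(T^*X)=\Z^2 .
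\end{equation}
Here $C_0(T^*Y/{\sim})$ is the mapping cone of $C(Y)\to C(S^*Y/{\sim})$, with the induced action. The space $T^*Y/{\sim}$ arises by folding the conormal bundle $N^*X$ to $X\times[0,\infty)$.

The folded set is closed and has trivial $K$-theory. Its complement is the product of $S^1$ with the complement of two lines in $[0,1]\times\R^2$. The latter space has $K^0=\Z^3$ and $K^1=0$. By the Pimsner--Voiculescu sequence the third group in \eqref{eq:fold} has rank six. So the image of $\Ell(\cA_0,\cA)$ in it has rank at least four. The image of $K^0(T^*X)$ contains a class of index one, and we obtain rank at least five.

2. Let $Y=Y_2$, and mark the algebras belonging to $Y_1$ by a prime. Let $\zeta$ be the covariable on $\T$, and write $\K_\T=\K(L^2(\T))$. Apply a Boutet de Monvel operator on $Y$ to functions with a fixed frequency on $\T$. This freezes $\zeta$ in its symbols, and yields a smooth family, parametrized by $\T$, of Boutet de Monvel operators on $Y_1$. Their principal symbols are obtained by setting $\zeta=0$. Hence, for $D\in\Psi$ and $k\in\K_\T$,
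\begin{equation}\label{eq:freeze}
D(k\otimes1)\in\K_\T\otimes\Psi',\quad\text{with class }\ \sigma(D)|_{\zeta=0}\,(k\otimes1)\ \text{ in }\K_\T\otimes(\Psi'/\K).
\end{equation}
By \ref{B3}, the map $D\mapsto\sigma(D)|_{\zeta=0}$ is onto $C(\T)\otimes(\Psi'/\K)$.

By \eqref{eq:freeze}, $\cA$ acts by multipliers on $\K_\T\otimes(\cA'/\K)$. This defines a homomorphism
$$\beta\colon\cA/\K\to\cB_\T\otimes(\cA'/\K).$$
It maps $\cI/\K$ into $\cB_\T\otimes(\cI'/\K)$, and it is compatible with the inclusions $\cA_0\subset\cB_\T\otimes\cA_0'$ and $\cI_0\subset\cB_\T\otimes\cI_0'$. The kernel of $\Gamma\to\Z$ is non-amenable, so $p\otimes1\in\cA_0$ by Lemma~\ref{lem:torus}. With \eqref{eq:freeze} we get $p\otimes\cA'\subset\cA$ and $p\otimes\cA_0'\subset\cA_0$. Moreover, $\beta(p\otimes a)=p\otimes a$ for $a\in\cA'/\K$.

By Step 1 there is $x\in\Ell(\cA_0',\cA')$ with $\pi_\partial(x)=0$ and $x\notin\Image\iota$. Then $\pi_\partial(p\otimes x)=0$. Let $C^\circ\subset C$ be the mapping cones of $\cI_0'\to\cI'/\K$ and $\cA_0'\to\cA'/\K$; they are separable and nuclear. Suppose that $p\otimes x\in\Image\iota$. Applying $\beta$, we find that $p\otimes x\in K_0(\cB_\T\otimes C)$ comes from $K_0(\cB_\T\otimes C^\circ)$. By the natural decomposition in Lemma~\ref{lem:torus}, $x$ then comes from $K_0(C^\circ)$. This contradicts the choice of $x$.
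\end{proof}

\end{document}
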